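\documentclass[reprint,onecolumn,amsmath,amssymb,aps,prl]{revtex4-2}
\usepackage{amsthm}
\usepackage{titlesec}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\def\calE{\mathcal{E}}
\def\calT{\mathcal{T}}
\def\calG{\mathcal{G}}
\def\dKS{d_\text{KS}}
\def\Prob{\mathrm{Prob}}
\def\re{\mathrm{Re}\,}
\def\dd{\mathrm{d}}
\def\one{\mathbf{1}}

\begin{document}
\title{Optimal resolution in the spectroscopy of non-ergodic populations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ergodicity spectrum of Underwood and Paillusson displays the populations of a non-ergodic system as spectral lines.
With $m$ measurements on each of $N$ trajectories, their reconstruction has resolution of order $m^{-1/2}$, however large $N$ is.
We show that this limit may be passed by taking an explicit signed combination of histograms made at different sample sizes.
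For every ergodic decomposition and every real state function, the mean Wasserstein error is then at most a universal constant times $m^{-1}+(m\log 2N)^{-1/2}+N^{-1/2}$.
The proof continues the probability that a resampled distribution stays within a band to complex sample sizes.
A spin model demonstrates that, for all $m$ and $N$, no method improves this worst-case error by more than a constant factor.
\end{abstract}

\maketitle
\titleformat{\section}[runin]{\normalfont\itshape\bfseries}{}{0em}{}[.---]
\titlespacing{\section}{\parindent}{6pt}{0pt}

\section{Introduction}
Whether statistics gathered across an ensemble describe any one member over time is a practical question in glassy physics, climate science, medicine and economics alike.
When they do not, one would like to know which populations the ensemble contains, and how common each is.
For this purpose Underwood and Paillusson \cite{UP25} introduced the \emph{ergodicity spectrum}, the probability density of the Kolmogorov-Smirnov (KS) distance between trajectory and ensemble distributions.
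They reconstruct it by histogramming one estimated distance from each of $N$ trajectories.
For samples of size $m$, they confine a proportion $p$ of each line to a window of width $\beta(p)m^{-1/2}$, with for instance $\beta(0.95)=4.55$ \cite{UP25,UP24}.
In that scheme $m$ sets the resolution, and $N$ affects only the noise.

Here we show that additional trajectories can also sharpen the lines, and we determine by how much.
Up to universal constant factors, the smallest worst-case error with which a spectrum can be reconstructed is
\begin{align}\label{rate}
\epsilon(m,N):=\frac1m+\frac1{\sqrt{m\log 2N}}+\frac1{\sqrt N}.
\end{align}
It is attained by an explicit method, which makes no assumption on the number, separation or smoothness of the populations.
The ultimate resolution is therefore $m^{-1}$ rather than $m^{-1/2}$.

The closest earlier results concern state functions with two values, for which each trajectory is a biased coin.
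Tian, Kong and Valiant \cite{TKV17} recovered the distribution of biases with error $m^{-1}$ for $m\lesssim\log N$, and extended this to a fixed number of parameters.
Vinayak \emph{et al.}~\cite{VKVK19} obtained $(m\log N)^{-1/2}$ for $\log N\lesssim m\lesssim N^{2/9-\delta}$, $\delta>0$.
Both works prove lower bounds by matching moments, and our lower bound adapts their idea.
Three similar regimes have since been found for smooth densities of biases \cite{LK26}, and for the mean and covariance of random quantile functions \cite{BHP26}.
Faster convergence is possible when there are only a few populations \cite{VS19,WN22}.
These results do not cover the KS distance of a general state function, which is a non-smooth function of infinitely many probabilities.
Our main contribution is to show that this generality costs only a constant factor.

\section{Ergodicity spectra and reconstruction error}
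Fix a real state function $f$ and a stationary ensemble.
A trajectory drawn from the ensemble has a (cumulative) distribution $\calT(y)$ of values of $f$, determined by its ergodic region.
Thus $\calT$ is a random distribution function, and its mean is the ensemble distribution $\calE$.
We allow $\calT$ to have any law, and refer to this law as the \emph{system}.
The spectrum $\rho_\text{spec}$ is the law on $[0,1]$ of
$\dKS[\calE,\calT]:=\sup_y|\calE(y)-\calT(y)|$.

As in Ref.~\cite{UP25}, the data come from $N$ independent trajectories ($N$ is called $n_\text{sup}$ there).
Each supplies $m$ values that are i.i.d.~with distribution $\calT$.
If the correlation time is unknown, one may measure at $m$ independent uniformly random times in $[0,t_f]$, and keep the values in the order drawn.
The assumption then holds exactly, for any dynamics, with $\calT$ the time distribution over $[0,t_f]$.

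We compare spectra $\rho$ and $\rho'$, with cumulative distributions $R$ and $R'$, by the Wasserstein distance
\begin{align}
W[\rho,\rho']:=\int_0^1|R(z)-R'(z)|\,\dd z .
\end{align}
This is the least mean distance through which spectral weight must be moved to turn one into the other, so it accounts for both blurring and noise.
Below, $\langle\cdot\rangle$ denotes expectation, and $C$ denotes universal constants that may change from line to line.
We use the Dvoretzky-Kiefer-Wolfowitz-Massart (DKWM) inequality \cite{M90}: the empirical distribution $F_n$ of $n$ i.i.d.~values from any $F$ obeys $\Prob(\dKS[F_n,F]\geq r)\leq2e^{-2nr^2}$.

\section{Sample size extrapolation (SSE) and spectrum reconstruction}
Our method draws histograms at sample sizes $j=0,\dots,m$, and extrapolates them towards infinite sample size.
Removing bias by extrapolation is the principle behind the generalized jackknife and simulation-extrapolation \cite{SGO71,CS94,JW18}.
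Those methods rely on a smooth expansion of the bias, which is not available uniformly near a spectral line.
We use analytic continuation in its place.

For $\re\omega>0$, and with the principal branch of the power, let
\begin{align}\label{pj}
p_j(\omega):=\frac{(2j+1)!}{4^j(j!)^2}\,\frac{\omega^3(2+\omega^2)^{3/2}}{(1+\omega^2)^{2j+3}},\qquad j=0,1,2,\dots
\end{align}
The first factor is the coefficient of $x^j$ in $(1-x)^{-3/2}$, and is at most $2\sqrt{j+1}$.
So for $\omega>0$ the $p_j$ form a negative binomial distribution of sample sizes, whose mean diverges as $\omega\to0$.
Choose an integer \emph{order} $1\leq k\leq m$, put $\omega_0:=2\sqrt{k/m}$, and define
\begin{align}\label{cj}
c_j:=\binom{k+5}{5}^{-1}\oint_{|\zeta|=1/2}\frac{p_j\big(\omega_0(1-\zeta)\big)}{(1-\zeta)^6\,\zeta^{k+1}}\,\frac{\dd\zeta}{2\pi i},
\qquad
w_j:=c_j\ \ (j<m),\qquad w_m:=1-\sum_{j<m}c_j .
\end{align}
Here $c_j$ is a Ces\`aro mean of the Taylor series of $p_j$ about $\omega_0$, evaluated at $\omega=0$.
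The weights $w_j$ are real, may be negative, and depend only on $m$ and $k$.

Given an estimate $\calG$ of the ensemble distribution, SSE has four steps.

1) In each trajectory sample, independently replace each value by $-\infty$ with probability $1/4$, or by $+\infty$ with probability $1/4$, and otherwise keep it.
Call the padded values $X_1,\dots,X_m$.

2) For each trajectory and each $j=0,\dots,m$, draw $(D_0,\dots,D_{j+1})$ uniformly from the simplex $D_i\geq0$, $\sum_iD_i=1$, as in Rubin's Bayesian bootstrap \cite{R81}.
Calculate
\begin{align}\label{boot}
\calT_j^*(y):=2\Big(D_0+\sum_{i=1}^jD_i\one_{X_i\leq y}\Big)-\frac12,
\qquad Z_j:=\sup_{y\in\mathbb R}|\calT^*_j(y)-\calG(y)| .
\end{align}

3) Let $H_j(z)$ be the proportion of trajectories with $Z_j\leq z$, and form $\hat R(z):=\sum_{j=0}^mw_jH_j(z)$.

4) Return a probability distribution $\hat\rho$ on $[0,1]$ whose cumulative distribution is closest to the step function $\hat R$ in $L^1[0,1]$.

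\section{Spectral resolution and its limit}
The first result gives the shape in which a single line appears in $\hat R$.

\begin{proposition}\label{shape}
Let $1\leq k\leq m$, let $\calT$ and $\calG$ be any fixed distribution functions, and put $d:=\dKS[\calG,\calT]$. Then for all real $z$,
\begin{align}\label{lineshape}
\Big|\sum_{j=0}^mw_j\,\Prob(Z_j\leq z)-\one_{d\leq z}\Big|\leq\frac{C}{1+mk(z-d)^2}.
\end{align}
\end{proposition}

\noindent
The mean signed weight placed in $(d-r,d+r]$ thus differs from unity by at most $2C/(1+mkr^2)$.
The containment window has narrowed from order $m^{-1/2}$ to order $(mk)^{-1/2}$, which is $m^{-1}$ when $k=m$.
A higher order amplifies noise, and the second result balances the two effects.

\begin{proposition}\label{upper}
Let $k=\min\{m,\lceil\frac15\log_22N\rceil\}$, and let $\calG$ be the empirical distribution of $n$ i.i.d.~ensemble values, independent of the trajectories. Then for every system and all $m,N,n\geq1$,
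\begin{align}\label{risk}
\big\langle W[\hat\rho,\rho_\mathrm{spec}]\big\rangle\leq C\big[\epsilon(m,N)+n^{-1/2}\big].
\end{align}
\end{proposition}

\noindent
For $N\geq2$ no separate ensemble data are needed.
One may use the first values of $\lfloor N/2\rfloor$ trajectories as the ensemble sample, and apply SSE to the rest.
The error is then at most $C\epsilon(m,N)$.
The third result shows that this is optimal, and that no tightening of the inequalities of Ref.~\cite{UP24} could achieve it.

\begin{proposition}\label{lower}
The following hold for all $m,N\geq1$, even if $\calE$ is known exactly.
(a) Every reconstruction method has $\langle W\rangle\geq\epsilon(m,N)/C$ for some system.
(b) Every method that histograms one position per trajectory, calculated by a common rule from that trajectory's sample and independent ensemble data, has $\langle W\rangle\geq1/(16\sqrt m)$ for some system.
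\end{proposition}

\section{Band probabilities at complex sample size}
We begin by removing $\calT$ from the problem.
A padded value is at most $y$ with probability $u(y):=\frac14+\frac12\calT(y)\in[\frac14,\frac34]$.
By the quantile transform we may therefore take i.i.d.~uniform $V_i\in[0,1]$ such that $X_i\leq y$ exactly when $V_i\leq u(y)$.
Then
\begin{align}\label{stair}
\calT_j^*(y)-\calT(y)=2\big[S_j(u(y))-u(y)\big],\qquad S_j(u):=D_0+\sum_{i=1}^jD_i\one_{V_i\leq u}.
\end{align}
For the analysis we define these quantities for all $j\geq0$, including $j>m$.

\begin{lemma}\label{real}
We have $|Z_j-d|\leq3/2$, and $\Prob(|Z_j-d|\geq r)\leq4e^{-jr^2/8}$ for all $r\geq0$.
\end{lemma}
\begin{proof}
The triangle inequality gives $|Z_j-d|\leq\sup_y|\calT_j^*-\calT|\leq3/2$.
The second claim is trivial for $j=0$, so let $j\geq1$.
The successive heights of the staircase $S_j$ are distributed as the order statistics $U_{(1)}<\dots<U_{(j+1)}$ of $j+1$ uniform values.
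If exactly $i$ of the $V$'s are at most $u$, then $S_j(u)=U_{(i+1)}$.
At this point the empirical distribution of the $U$'s jumps across $[\frac{i}{j+1},\frac{i+1}{j+1}]$, an interval containing $i/j$.
Hence $|S_j(u)-u|\leq|U_{(i+1)}-i/j|+|i/j-u|$ is at most the sum of the KS distances of the two uniform samples from the uniform distribution.
If $|Z_j-d|\geq r$, then by Eq.~\eqref{stair} one of these distances is at least $r/4$.
Applying DKWM to each completes the proof.
\end{proof}

To any bounded sequence $q=(q_j)_{j\geq0}$ we associate the entire function
\begin{align}\label{gen}
g[q](\nu):=e^{-2\nu}\sum_{j=0}^\infty\frac{\nu^{2j+1}}{j!\,(j+1)!}\,q_j .
\end{align}
For large real $\nu$ the coefficients concentrate on $j\approx\nu$, so $\nu$ plays the role of a sample size.
For a general $q$ the function may grow exponentially away from the real axis.
The central fact is that no such growth occurs in the right half-plane when $q_j$ is the probability that $S_j$ stays within a band, however many constraints define that band.

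\begin{lemma}\label{band}
Let $\frac14\leq u_1\leq\dots\leq u_L\leq\frac34$, let $I_1,\dots,I_L$ be intervals, and let $q_j:=\Prob[S_j(u_l)\in I_l\text{ for all }l]$. Then
\begin{align}\label{bandbound}
|g[q](\nu)|\leq(\re\nu)^{-1/2}\qquad\text{for }\re\nu>0.
\end{align}
The same holds for countably many constraints, and for the constant sequence $q_j=1$.
\end{lemma}
\begin{proof}
Let $\kappa(v):=\nu e^{-\nu v}\one_{v>0}$.
On $L^2(\mathbb R)$, let $K$ be convolution with $\kappa$, let $\chi_l$ be multiplication by the indicator of $I_l$, and let $P_t:=\exp[t\nu(K-1)]$.
For real $\nu$, $P_t$ propagates a walker that jumps at rate $\nu$ by exponential steps of mean $1/\nu$.
We claim that
\begin{align}\label{transfer}
\nu\,g[q](\nu)=\big(\kappa*P_{1-u_L}\chi_L\cdots P_{u_2-u_1}\chi_1P_{u_1}\kappa\big)(1).
\end{align}
First take $\nu>0$, and expand each $P_t=e^{-\nu t}\sum_i(\nu t)^iK^i/i!$.
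All terms are nonnegative.
Consider a term with powers $i_0,\dots,i_L$ summing to $j$.
Its coefficient is $e^{-\nu}\nu^j/j!$ times the multinomial probability that $i_0,\dots,i_L$ of $V_1,\dots,V_j$ fall in the successive intervals cut out by the $u_l$.
This multiplies an integral over $j+2$ positive steps of unit sum, restricted by the $\chi_l$.
The integrand is the constant $\nu^{j+2}e^{-\nu}$, and the simplex has volume $1/(j+1)!$.
Since the $D_i$ are exchangeable, the integral equals $\nu^{j+2}e^{-\nu}/(j+1)!$ times the probability that $S_j$ meets the constraints, given those counts.
Summing gives Eq.~\eqref{transfer}.
For $\re\nu>0$, $\kappa$ depends analytically on $\nu$ in $L^1\cap L^2$.
Both sides are therefore analytic, and the identity extends to the half-plane.

Now put $\alpha:=\re(1/\nu)=\re\nu/|\nu|^2>0$.
For real frequency $\xi\neq0$, write $1/\nu+1/(i\xi)=\alpha+i\eta$, so that $\eta=\mathrm{Im}(1/\nu)-1/\xi$.
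The Fourier transform $\hat\kappa=\nu/(\nu+i\xi)$ satisfies
\begin{align}
\re[\nu(\hat\kappa-1)]=-\re\frac1{\alpha+i\eta}=-\frac{\alpha}{\alpha^2+\eta^2},
\qquad|\hat\kappa|^2\,\dd\xi=\frac{\dd\eta}{\alpha^2+\eta^2}.
\end{align}
By the first relation every $P_t$ with $t\geq0$ is a contraction on $L^2$, as is every $\chi_l$.
The padding leaves a stretch of length $1/4$ free of constraints at each end of Eq.~\eqref{transfer}.
Since convolutions commute, its right side is $(\psi*Q\psi)(1)$, where $\psi:=P_{1/4}\kappa$ and $Q$ is a contraction.
By Cauchy-Schwarz, its modulus is at most $\|\psi\|_2^2$.
Plancherel's theorem, the substitution $\eta=\alpha\cot\theta$, and $|\sin\theta|\geq2|\theta|/\pi$ give
\begin{align}
\|\psi\|_2^2=\frac1{2\pi}\int_{\mathbb R}\frac{e^{-\alpha/[2(\alpha^2+\eta^2)]}}{\alpha^2+\eta^2}\,\dd\eta
=\frac1{2\pi\alpha}\int_{-\pi/2}^{\pi/2}e^{-\sin^2\theta/(2\alpha)}\,\dd\theta
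\leq\sqrt{\frac{\pi}{8\alpha}}\leq\frac{|\nu|}{\sqrt{\re\nu}} .
\end{align}
This proves Eq.~\eqref{bandbound}.
Countably many constraints follow by dominated convergence in Eq.~\eqref{gen}, and $q_j=1$ is the case $I_l=\mathbb R$.
\end{proof}

The contraction has a physical reading.
The graph of $S_j$ alternates between horizontal and vertical moves, like a path of the telegraph process.
At imaginary switching rate that process becomes the one-dimensional Dirac equation \cite{GJKS84}, whose $L^2$ norm an absorbing wall cannot increase.

From now on fix $z$, put $r:=|z-d|$, and let $b_j:=\Prob(Z_j\leq z)-\one_{d\leq z}$ be the bias at sample size $j$.
Whichever side of $d$ the point $z$ lies on, Lemma~\ref{real} gives
\begin{align}\label{bj}
|b_j|\leq\Prob(|Z_j-d|\geq r)\leq4e^{-jr^2/8}.
\end{align}
We carry this decay into the complex plane by a Phragm\'en-Lindel\"of argument, as Coulhon and Sikora did for heat kernels \cite{CS08}.
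The form we need states that an entire function with at most exponential growth in a quadrant obeys, throughout that quadrant, any constant bound on its modulus that it obeys on both edges \cite{T39}.

\begin{lemma}\label{gauss}
For $\re\nu>0$, $\ |g[b](\nu)|\leq8(\re\nu)^{-1/2}\exp(-r^2\re\nu/18)$.
\end{lemma}
\begin{proof}
If $r>3/2$ all $b_j$ vanish, so let $r\leq3/2$.
By right-continuity, $Z_j\leq z$ holds exactly when $|2S_j(u(y))-\frac12-\calG(y)|\leq z$ for all rational $y$.
These constraints do not depend on $j$, so Lemma~\ref{band} gives $|g[b](\nu)|\leq2(\re\nu)^{-1/2}$.

Let $\lambda:=e^{-r^2/16}$.
For $r\leq3/2$ we have $2(1-\lambda)\geq r^2/9$ and $4\lambda^{-3/2}\leq5$.
For real $\nu>0$, Eq.~\eqref{bj} and Lemma~\ref{band} then give
\begin{align}
|g[b](\nu)|\leq4\lambda^{-1}e^{-2\nu(1-\lambda)}g[1](\lambda\nu)\leq5\nu^{-1/2}e^{-\nu r^2/9}.
\end{align}
For $\gamma>0$, the function $g[b](\gamma+\nu)e^{\nu r^2/9}$ is thus bounded by $5\gamma^{-1/2}$ on the imaginary and positive real axes.
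It grows at most exponentially in the two quadrants between them, so the bound holds for all $\re\nu\geq0$.
Taking $\re\nu=\gamma$ shows that $|g[b]|\leq5\gamma^{-1/2}e^{-\gamma r^2/9}$ on the line with real part $2\gamma$.
The claim follows as $5\sqrt2<8$.
\end{proof}

\section{Line shape}
We now prove Proposition~\ref{shape}.
Let $\Phi(\omega):=\sum_jp_j(\omega)b_j$.
In the sector $|\arg\omega|<\pi/4$ we have $|1+\omega^2|>1$, so there this series and $\sum_jp_j(\omega)=1$ converge locally uniformly.
For $\omega>0$, termwise integration gives
\begin{align}
\int_0^\infty\nu e^{-2\omega^2\nu}g[b](\nu)\,\dd\nu
=\sum_j\frac{(2j+2)!}{j!\,(j+1)!}\frac{b_j}{[2(1+\omega^2)]^{2j+3}}
=\frac{\Phi(\omega)}{4\omega^3(2+\omega^2)^{3/2}} .
\end{align}
Substituting $\nu=t/\omega$, we obtain
\begin{align}\label{continuation}
\Phi(\omega)=4\omega(2+\omega^2)^{3/2}\int_0^\infty te^{-2\omega t}g[b](t/\omega)\,\dd t .
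\end{align}
By Lemma~\ref{gauss} this integral converges locally uniformly for $\re\omega>0$, and so continues $\Phi$ from the sector to the whole half-plane.
With $\varphi:=\arg\omega$ we have $\re(t/\omega)=t\cos\varphi/|\omega|$.
For $|\omega|\leq4$ the same lemma therefore gives
\begin{align}\label{Phibound}
|\Phi(\omega)|\leq\frac{C|\omega|^{3/2}}{\sqrt{\cos\varphi}}\int_0^\infty\!\sqrt t\,\exp\Big[-t\cos\varphi\Big(2|\omega|+\frac{r^2}{18|\omega|}\Big)\Big]\dd t
\leq\frac{C}{\cos^2\varphi}\Big(1+\frac{r^2}{|\omega|^2}\Big)^{-3/2}.
\end{align}

The map $\omega=\omega_0(1-\zeta)$ sends $|\zeta|\leq1/2$ into the sector, so we may sum Eq.~\eqref{cj} under the integral.
The coefficient of $\zeta^k$ in $(1-\zeta)^{-6}$ is $\binom{k+5}5$, whence $\sum_jc_j=1$.
Likewise,
\begin{align}\label{contour}
\sum_{j=0}^\infty c_jb_j=\binom{k+5}{5}^{-1}\oint\frac{\Phi\big(\omega_0(1-\zeta)\big)}{(1-\zeta)^6\,\zeta^{k+1}}\,\frac{\dd\zeta}{2\pi i}.
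\end{align}
By the continuation, the integrand is analytic for $0<|\zeta|<1$.
We move the contour to $|\zeta|=1-1/(2k)$, where $|\zeta|^{-k}\leq2$.
On this circle put $\tau:=2k|1-\zeta|\geq1$.
Then $|\omega|=\tau/\sqrt{mk}\leq4$, and $\cos\varphi\geq1/\tau$ because $\re(1-\zeta)\geq1/(2k)$.
So Eq.~\eqref{Phibound} gives $|\Phi|\leq C\tau^4/(1+mkr^2)$.
As $\binom{k+5}5\geq k^5/120$, it follows with $\theta=\arg\zeta$ that
\begin{align}\label{infinite}
\Big|\sum_{j=0}^\infty c_jb_j\Big|\leq\frac{C}{k(1+mkr^2)}\int_{-\pi}^{\pi}\frac{\dd\theta}{|1-\zeta|^2}\leq\frac{C}{1+mkr^2},
\end{align}
since the last integral equals $2\pi/(1-|\zeta|^2)\leq4\pi k$.

It remains to remove the sample sizes $j>m$, which are not observed.
Put $a:=k/m\leq1$ and return to the circle $|\zeta|=1/2$.
There $|\omega|\leq3\sqrt a$ and $\re[(1-\zeta)^2]=\frac14+\frac12(1-\cos\theta)^2\geq\frac14$, so that $|1+\omega^2|\geq1+a\geq2^a$.
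Eqs.~\eqref{pj} and \eqref{cj} then give
\begin{align}\label{weights}
|c_j|\leq C\,2^ka^{3/2}\sqrt{j+1}\;4^{-aj},
\qquad
\sum_{j\geq m}|c_j|\leq C\,2^{-k}a^{3/2}\sum_{i\geq0}\big(\sqrt{m+1}+\sqrt i\big)4^{-ai}\leq C\sqrt k\,2^{-k}.
\end{align}
Since $w_m=\sum_{j\geq m}c_j$, Eqs.~\eqref{bj} and \eqref{weights} imply
\begin{align}
\Big|\sum_{j=0}^mw_jb_j-\sum_{j=0}^\infty c_jb_j\Big|=\Big|\sum_{j>m}c_j(b_m-b_j)\Big|
\leq C\sqrt k\,2^{-k}e^{-mr^2/8}\leq\frac{C}{k(1+mr^2)}\leq\frac{C}{1+mkr^2}.
\end{align}
Together with Eq.~\eqref{infinite} and $\sum_jw_j=1$, this proves Proposition~\ref{shape}.\qed

\section{Noise}
To prove Proposition~\ref{upper}, first condition on $\calG$.
Now $d=\dKS[\calG,\calT]$ varies between trajectories, with some cumulative distribution $R_\calG$.
The function $\hat R(z)$ is the average of $N$ i.i.d.~copies of $\one_{d\leq z}+Y(z)$, where
\begin{align}
Y(z):=\sum_{j=0}^mw_j\big(\one_{Z_j\leq z}-\one_{d\leq z}\big).
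\end{align}
Bounding the fluctuation of each average by its standard deviation, and using Cauchy-Schwarz in $z$,
\begin{align}\label{split}
\Big\langle\int_0^1|\hat R-R_\calG|\,\dd z\Big\rangle
\leq\frac1{2\sqrt N}+\int_0^1|\langle Y\rangle|\,\dd z+\frac1{\sqrt N}\Big(\int_0^1\langle Y^2\rangle\,\dd z\Big)^{1/2}.
\end{align}
The second term is at most $C(mk)^{-1/2}$, as is seen by integrating Eq.~\eqref{lineshape} over $z$ and averaging over $\calT$.

For the third term, note that $\int_{\mathbb R}(\one_{Z_j\leq z}-\one_{d\leq z})^2\dd z=|Z_j-d|$, whose mean is at most $C(j+1)^{-1/2}$ by Lemma~\ref{real}.
Minkowski's inequality and Eq.~\eqref{weights} give
\begin{align}
\Big(\int_0^1\langle Y^2\rangle\,\dd z\Big)^{1/2}\leq C\sum_{j=0}^m\frac{|w_j|}{(j+1)^{1/4}}
\leq C\,2^ka^{3/2}\sum_{j\geq0}(j+1)^{1/4}4^{-aj}+Cm^{-1/4}\leq C\,2^ka^{1/4}.
\end{align}
Our choice of $k$ ensures $2^k\sqrt k\leq CN^{1/4}$, so the third term is at most
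\begin{align}
C\,\frac{2^k\sqrt k}{N^{1/4}}\,(mk)^{-1/4}N^{-1/4}\leq C\big[(mk)^{-1/2}+N^{-1/2}\big].
\end{align}
The same choice gives $(mk)^{-1/2}\leq C\epsilon(m,N)$, so Eq.~\eqref{split} is at most $C\epsilon(m,N)$ for every $\calG$.

Replacing $\calG$ by $\calE$ moves every line by at most $\dKS[\calG,\calE]$, whose mean is at most $Cn^{-1/2}$ by DKWM.
Finally, $\rho_\text{spec}$ is itself a candidate in step 4, so by the triangle inequality that step at most doubles the error.
This proves Proposition~\ref{upper}.\qed

\section{Demonstration: a spin with conserved bias}
Proposition~\ref{lower} already holds within a family of finite Markov chains.
The state is a pair $(s,\sigma)$.
The bias $s\in[-1,1]$ is conserved, while the spin $\sigma=\pm1$ is redrawn at each step with mean $s$.
We observe $f=\sigma$, and give $s$ a symmetric law on finitely many values.
Then $\calE$ is always that of a fair coin, so ensemble data carry no information, and population $s$ has its line at $|s|/2$.

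We use Le Cam's two-point bound \cite{T09}.
If the data from systems $A$ and $B$ are within total variation distance $1/2$, then any estimate has, for one of the two, a mean error of at least a quarter of the distance between their true values.
A sample from one trajectory has probability $2^{-m}\langle\prod_{i=1}^m(1+s\sigma_i)\rangle$, the average being over $s$.
Products over distinct sets of spins are orthonormal under the uniform distribution.
So by Cauchy-Schwarz, the total variation distance $\Delta$ for one trajectory obeys
\begin{align}\label{parseval}
4\Delta^2\leq\sum_{j=1}^m\binom mj\big(\langle s^j\rangle_A-\langle s^j\rangle_B\big)^2 .
\end{align}

For part (a), put $\ell:=\min\{m,2+\log_2N\}$, and let $M$ be the least multiple of 8 exceeding $\ell$.
Then $M\leq9\ell$, and $h:=\sqrt{M/(4em)}<1$.
Take $s=h\cos\theta$, with $\theta$ uniform on the $M$ even multiples of $\pi/M$ (modulo $2\pi$) in system $A$, and on the $M$ odd multiples in system $B$.
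Both grids average trigonometric polynomials of degree below $M$ exactly, so the moments of $s$ agree for $j<M$.
If $M>m$, then $\Delta=0$.
Otherwise $M>2+\log_2N$, and Eq.~\eqref{parseval} gives
\begin{align}
4\Delta^2\leq4\sum_{j\geq M}\Big(\frac{emh^2}{j}\Big)^j\leq\frac{16}3\,4^{-M}.
\end{align}
In both cases the full data sets are within total variation distance $N\Delta<1/2$.

The lines lie at $\frac h2|\cos\theta|$, and we fold the angles into $[0,\pi/2]$.
Half of the weight of $B$ then has $\theta\in(\pi/4,\pi/2)$.
Each such angle lies midway between two neighboring angles of $A$ in $[\pi/4,\pi/2]$, where $\sin\theta\geq1/\sqrt2$.
Its line is therefore at least $\pi h/(2\sqrt2M)>h/M$ from every line of $A$, and so
\begin{align}
W[\rho_A,\rho_B]\geq\frac h{2M}\geq\frac1{12\sqrt{em\ell}} .
\end{align}
Le Cam's bound now yields the first two terms of Eq.~\eqref{rate}, up to a constant.

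For the last term, let $s\in\{0,\pm1\}$.
Let $s\neq0$ have probability $1/2$ in $A$, and $1/2+1/(4\sqrt N)$ in $B$, so that $W[\rho_A,\rho_B]=1/(8\sqrt N)$.
The $\chi^2$ divergence of the law of $s$ in $B$ from that in $A$ is $1/(4N)$.
Even if all $N$ biases were revealed, the total variation distance would be at most $\frac12[(1+\frac1{4N})^N-1]^{1/2}<1/2$.
Taking the larger of the two lower bounds proves (a).

For part (b), let $s=0$ in $A$ and $s=\pm1/(2\sqrt m)$ in $B$.
Each spectrum is a single line, at $0$ and $1/(4\sqrt m)$ respectively.
For a single line, $\langle W\rangle$ of a histogram equals the mean absolute error of the position assigned to one trajectory, whatever the value of $N$.
Eq.~\eqref{parseval} gives $4\Delta^2\leq(1+\frac1{4m})^m-1<1$.
Le Cam's bound, applied to one trajectory, makes this error at least $1/(16\sqrt m)$ for $A$ or $B$.\qed

\section{Concluding remarks}
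Eq.~\eqref{rate} determines, up to a constant factor, how well an arbitrary ergodicity spectrum can be recovered from $N$ trajectory samples of size $m$.
To guarantee an error $\delta$, a histogram requires $m$ of order $\delta^{-2}$ for any $N$.
With $N$ of order $\delta^{-2}$, which every method needs, SSE requires only $m$ of order $\delta^{-2}/\log(1/\delta)$.
This falls to $\delta^{-1}$ once $\log N$ is comparable to $m$.
The gain grows slowly with $N$, and Proposition~\ref{lower} shows that this cannot be avoided without assumptions on the system.
It concerns the spectrum as a whole, and does not locate individual trajectories more precisely.
We have not optimized the constants or tested SSE numerically, so the sample sizes at which it overtakes the histogram in practice remain to be found.

Lines that overlie one another may be studied with the same weights.
The proof of Proposition~\ref{shape} uses only that $|Z_j-d|\leq\sup_y|\calT^*_j-\calT|$, and that $Z_j\leq z$ confines $S_j$ to a band.
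Both remain true if the KS distance is replaced by $\max_l(\dKS[\calG_l,\cdot\,]-z_l)$, for finitely many references $\calG_l$ and thresholds $z_l$.
Joint spectra therefore obey Eq.~\eqref{lineshape} too, with a constant independent of the number of references.
These can separate populations that have different distributions at equal distances from the ensemble.

\end{document}
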